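# A short proof of Milnor's conjecture on quadratic forms and of the convergence of the slice spectral sequence for Witt theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Röndigs and Østvær proved that, over a field $F$ of characteristic $\ne2$, the slice spectral sequence for Witt theory converges and furnishes isomorphisms $I^q(F)/I^{q+1}(F)\cong H^q(F,\mathbb Z/2)$. We give a short proof. Like all earlier proofs of Milnor's conjecture on quadratic forms, it starts from Voevodsky's norm residue theorem. The deduction uses no Steenrod operations, no norm quadrics and no computation of differentials. The main point is that the class $\tau$ lifts to the cone of the hyperbolic plane on the sphere spectrum, because $(-1)^2=1$.

## 1. Introduction

Let $F$ be a field of characteristic $\neq2$. Let $I^q(F)$ be the powers of the fundamental ideal of the Witt ring $W(F)$, with $I^q=W$ for $q\le0$. The motivic spectrum $\mathbf{KT}$ representing Witt groups has $\pi_{*,0}\mathbf{KT}=W(F)[\beta^{\pm1}]$, where $|\beta|=4$. Its slice spectral sequence comes from the exact couple
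$$D_{p,q}=\pi_{p,0}f_q\mathbf{KT},\qquad E^1_{p,q}=\pi_{p,0}s_q\mathbf{KT}.$$
We prove the main theorem of [RØ, Theorem 1.1] in the following precise form.

**Theorem.**

**(a)** For every $q\geq0$ there is an isomorphism
$$e_q\colon I^q(F)/I^{q+1}(F)\xrightarrow{\ \cong\ }H^q(F,\mathbb Z/2),\qquad \prod_{i=1}^q(\langle a_i\rangle-1)\mapsto(a_1)\cdots(a_q).$$
The $e_q$ form a complete set of invariants for classes in $W(F)$.

**(b)** The image of $D_{4j,q}$ in $\pi_{4j,0}\mathbf{KT}$ is $I^q(F)\beta^j$. The slice tower converges in the sense of [V1, Definition 7.1]: $\bigcap_i\operatorname{im}(D_{p,q+i}\to D_{p,q})=0$ for all $p,q$, and likewise in every weight.

**(c)** The page $E^2=E^\infty$ is the associated graded of this filtration. In particular it vanishes unless $4\mid p$. A natural map $H^q(F,\mathbb Z/2)\to E^1_{0,q}$ induces an isomorphism onto $E^\infty_{0,q}$, and the resulting map $I^q/I^{q+1}\cong E^\infty_{0,q}\cong H^q(F,\mathbb Z/2)$ is $e_q$.

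### Previous proofs

Part (a) was conjectured by Milnor [Mi]. All known proofs rest on Voevodsky's theorem [V2].

- Orlov, Vishik and Voevodsky [OVV] use the motives of norm quadrics and the Milnor operations.
- Morel [Mo1] uses the motivic Adams spectral sequence.
- Morel's second proof [Mo2] has the fewest prerequisites. It is a 39-page argument in the homological algebra of Zariski sheaves.
- Röndigs and Østvær [RØ] also prove (b) and (c). They compute all slices of hermitian $K$-theory and of $\mathbf{KT}$, using the solution of the homotopy limit problem and the higher slices of the sphere. They then determine $d_1$ in the motivic Steenrod algebra and compute $E^2$ with the Adem relations.

### What is new

The new contribution is the proof. Part (a) follows from one exact sequence for the two-cell spectrum $\mathbf 1/h$ (§3), with no induction and no spectral sequence. The same lift of $\tau$ then gives (b) and (c) (§§4–5). We do not need the $E^1$-page, and we recover it afterwards as a corollary.

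Unlike [Mo2], we use the foundations of stable motivic homotopy theory, the setting in which (b) and (c) are stated. No result of [RØ], [OVV], [Mo1] or [Mo2] is used.

Several ideas come from elsewhere.

- Playing the effectivity of motivic cohomology against a possible kernel is in the spirit of [Mo2].
- Levine [Le2] related the slice filtration of the sphere to the $I$-adic filtration.
- Lemma 1 is due to Bachmann [Ba].
- Lifts of Bott elements to Moore spectra appear in [BEØ].
- Proposition 4 is a form of Bachmann's theorem on Morel's structure conjecture, proved in [Ba] using hermitian $K$-theory and the Steenrod algebra. We prove it directly by the method of [BF]. Bertizzolo [Be] applied that method to Witt $K$-theory in characteristic 2.

## 2. Notation and quoted results

We work in $\mathbf{SH}(k)$, where $k$ is perfect of characteristic $\neq 2$. Write $\mathbf 1$ for the sphere, $U_+$ for the suspension spectrum of a smooth scheme $U$, and $E\{n\}=\mathbb G_m^{\wedge n}\wedge E$.

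Let $\pi_p(E)_n$ be the Nisnevich sheaf associated with $U\mapsto[\Sigma^pU_+,E\{n\}]$. We call $n$ the *weight*, and write $\pi_pE$ for the graded sheaf. These sheaves are evaluated on fields $K\supseteq k$ by taking colimits, which is an exact operation. We call $E$ *$m$-connective* if $\pi_pE=0$ for $p<m$, and *connective* if this holds for $m=0$.

A spectrum is *$q$-effective* if it lies in the localizing subcategory generated by the $U_+\{q\}$, and *effective* if this holds for $q=0$. The $q$-effective cover is $f_qE\to E$, and $s_qE=f_qE/f_{q+1}E$. Formally, $f_q(E\{n\})=(f_{q-n}E)\{n\}$ and $E=\operatorname{hocolim}_{q\to-\infty}f_qE$. We use two more formal facts.

**(2.1)** The map $f_qE\to E$ is an isomorphism on $\pi_*(-)_{-q}$. A map of $q$-effective spectra that is an isomorphism on $\pi_*(-)_{-q}$ is an equivalence.

**(2.2)** The functor $s_0$ is exact and $[\mathbf 1,\mathbf 1]$-linear. Every map from a $1$-effective spectrum to a zero slice is zero.

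For part (a) we quote five results.

**(I) The homotopy $t$-structure** [Mo3, §5.2], [Mo4]. The connective spectra define a $t$-structure whose homotopy objects are the $\pi_pE$. They include the $U_+$ and are closed under colimits and smash products. A homotopy sheaf that vanishes on all finitely generated fields over $k$ is zero. We regard objects of the heart as spectra.

**(II) The zeroth homotopy of the sphere** [Mo5, Theorem 6.40 and Lemma 3.10]. The graded ring $\Lambda(K)=\pi_0(\mathbf 1)_*(K)$ is generated by classes $[a]$ of weight $1$, for $a\in K^\times$, and by the central Hopf class $\eta$ of weight $-1$. They satisfy
$$[1]=0,\qquad [ab]=[a]+[b]+\eta[a][b].$$
One has $\Lambda_0=GW$, with $\langle a\rangle=1+\eta[a]$. Put $\rho=[-1]$ and let $h=2+\eta\rho$ be the hyperbolic plane. Then $\eta$ induces an isomorphism $W=\Lambda_0/h\cong\Lambda_{-1}$.

Morel's first proof of (II) used the Milnor conjectures. The proof in [Mo5] does not; see also [Ay]. In positive weights we use only generation and the displayed relations.

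**(III) The zero slice** [V3], [Le1, Theorem 10.5.1]. The unit $\mathbf 1\to\mathbf{MZ}$ of motivic cohomology identifies $\mathbf{MZ}$ with $s_0\mathbf 1$. It sends $[a]$ to $a\in K^\times=\pi_0(\mathbf{MZ})_1(K)$.

**(IV) Voevodsky's theorem** [V2, §§6–7]. For the ring spectrum $H=\mathbf{MZ}/2$,
$$\pi_*(H)_*(K)=(K^M_*(K)/2)[\tau],\qquad \tau\in\pi_1(H)_1(k),$$
and the norm residue map identifies $\pi_0(H)_n(K)=K_n^M(K)/2$ with $H^n(K,\mathbb Z/2)$.

**(V) The Arason–Pfister theorem** [AP]. One has $\bigcap_qI^q(K)=0$.

For (b) and (c) we quote three more.

**(VI) Base change** [Ho1, Appendix A], [BH, Lemma B.1]. The functor $E\mapsto E_K$ commutes with $f_q$ and with truncations. Moreover $[\Sigma^p\mathbf 1,E_K\{n\}]=\pi_p(E)_n(K)$.

**(VII) Witt theory** [Hor], [PW], [ALP]. The spectrum $\mathbf{KT}$ is a commutative monoid in $\mathbf{SH}(k)$, compatible with base change, on which $\eta$ is invertible. One has $\pi_*(\mathbf{KT})_0(K)=W(K)[\beta^{\pm1}]$, with $\beta$ defined over $k$. The unit induces the canonical map $GW(K)\to W(K)$.

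**(VIII) Levine's formula.** Let $k$ be infinite and $K/k$ finitely generated. Let $\hat\Delta^j_K$ be the semilocalization of the algebraic $j$-simplex at its vertices. Then $\pi_p(s_0E)_0(K)=\pi_p|E(\hat\Delta_K^\bullet)|$. This is [Le1, Theorems 7.1.1 and 9.0.3]; see [BF, §4] for this formulation. By Gersten injectivity [CHK, §5], $\pi_iE(\hat\Delta^j_K)$ embeds in $\pi_i(E)_0(K(x_1,\dots,x_j))$.

The skeletal filtration of $|E(\hat\Delta^\bullet_K)|$ gives the only consequence of (VIII) that we need.

**(2.3)** If $E$ is connective and $\pi_*(E)_0$ vanishes on $K(x_1,\dots,x_j)$ for $0\le j\le p$, then $\pi_p(s_0E)_0(K)=0$.

## 3. Milnor's conjecture

**Lemma 1.**

1. If $E$ is $m$-connective, so is $f_qE$.
2. Let $\varphi\colon X\to Y$ be a map of connective $q$-effective spectra. If $\pi_0\varphi$ is an isomorphism in weight $-q$, it is an isomorphism in all weights.

*Proof.* We may assume $q=m=0$.

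(1) Starting from $f_0E$, cone off all maps from the $\Sigma^pU_+$ with $p\ge0$. Repeat this countably often and take the colimit. This gives a cofiber sequence $Z\to f_0E\to C$ of effective spectra. Here $Z$ is connective by (I), and $\pi_p(C)_0=0$ for $p\geq0$. The long exact sequence gives $\pi_p(C)_0=0$ for $p<0$ as well. Hence $C=0$ by (2.1).

(2) Apply $f_0$ to $X_{\ge1}\to X\to\pi_0X$. By (1), the natural map $X\to f_0\pi_0X$ has $1$-connective fiber, so it is an isomorphism on $\pi_0$. The same holds for $Y$. Finally, $f_0\pi_0\varphi$ is an equivalence by (2.1). ∎

Let $M$ be the cofiber of $h\colon\mathbf 1\to\mathbf 1$, and put
$$A=\pi_0M,\qquad B=\pi_0H.$$
Thus $A(K)=\Lambda(K)/h$ and $B_n(K)=H^n(K,\mathbb Z/2)$.

On a zero slice $S$, multiplication by $\eta\rho$ factors through the $1$-effective spectrum $S\{1\}$. So (2.2) gives
$$\eta\rho=0\quad\text{and}\quad h=2\qquad\text{on every zero slice.}\tag{3.1}$$
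By (III), therefore, $s_0M=H$. The map $M\to H$ is part of a map of cofiber sequences
$$\bigl(\mathbf 1\xrightarrow{h}\mathbf 1\to M\bigr)\longrightarrow\bigl(\mathbf{MZ}\xrightarrow{2}\mathbf{MZ}\to H\bigr).$$

**Proposition 2.** The class $\tau$ lifts to a class $t\in\pi_1(M)_1(k)$, and the sequence
$$0\to A\{1\}\xrightarrow{\ \eta\ }A\to B\to0$$
is exact.

*Proof.* We have
$$h\rho=2[-1]+\eta[-1][-1]=[(-1)^2]=0.$$
So some $t\in\pi_1(M)_1(k)$ has boundary $\rho\in\pi_0(\mathbf 1)_1(k)$. The image of $t$ in $\pi_1(H)_1(k)=\{0,\tau\}$ has integral Bockstein $-1\in k^\times$. Since $-1\neq1$, this image is $\tau$.

The cofiber sequence $f_1M\to M\to H$ and Lemma 1(1) give an exact sequence
$$\pi_1M\to\pi_1H\to\pi_0f_1M\to A\to B\to0.$$
By (III) and (IV), the $\Lambda(K)$-module $\pi_1(H)_*(K)$ is generated by $\tau$ for every field $K$. The first map is therefore onto, and $\pi_0f_1M\to A$ is injective.

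The map $\eta\colon M\{1\}\to M$ lifts to a map $\varphi\colon M\{1\}\to f_1M$ of connective $1$-effective spectra. In weight $-1$, the map $\pi_0\varphi$ is $\eta\colon A_0\to A_{-1}$, which is an isomorphism by (II). By Lemma 1(2), $\pi_0\varphi\colon A\{1\}\to\pi_0f_1M$ is an isomorphism. ∎

**Proof of (a).** Let $k$ be the prime field of $F$. By Proposition 2, the map $\eta^q\colon A_q(F)\to A_0(F)=W(F)$ is injective. By (II), its image is spanned by the products of at least $q$ elements $\eta[a]=\langle a\rangle-1$. Hence
$$\eta^q\colon A_q(F)\xrightarrow{\ \cong\ }I^q(F)\qquad(q\geq0).\tag{3.2}$$
It follows that
$$I^q(F)/I^{q+1}(F)\cong A_q(F)/\eta A_{q+1}(F)\cong B_q(F)=H^q(F,\mathbb Z/2).$$
This isomorphism $e_q$ sends $\prod(\langle a_i\rangle-1)=\eta^q[a_1]\cdots[a_q]$ to $(a_1)\cdots(a_q)$. By (V), a Witt class on which $e_0,e_1,\dots$ successively vanish is zero. ∎

## 4. The spectrum $A\{1\}$ is effective

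We first recall a classical fact.

**Lemma 3.** Let $L$ be a field of characteristic $\neq2$, and let $n>\operatorname{cd}_2L(\sqrt{-1})$. Then $2\colon I^n(L)\to I^{n+1}(L)$ is bijective.

*Proof.* Put $L'=L(\sqrt{-1})$. By (a) and (V) we have $I^n(L')=0$, so we may assume $L'\neq L$. There is an exact sequence in mod 2 Galois cohomology
$$H^m(L')\to H^m(L)\xrightarrow{(-1)}H^{m+1}(L).$$
Together with (a), it shows that $2\colon I^m/I^{m+1}\to I^{m+1}/I^{m+2}$ is injective for $m\ge n$. Injectivity on $I^n(L)$ follows from (V).

The group $I^{n+1}(L)$ is generated by anisotropic $(n+1)$-fold Pfister forms $\phi$. Such a form becomes hyperbolic over $L'$, so it has a subform $c\langle1,1\rangle$ [Lam, VII.3]. Since $c\phi\cong\phi$, it contains $\langle1,1\rangle$. By the pure subform theorem [Lam, X.1], it is the product of $\langle1,1\rangle$ and an $n$-fold Pfister form. ∎

**Proposition 4.** If $k$ is algebraic over its prime field, then $A\{1\}$ is effective.

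*Proof.* Put $S_n=s_0(A\{n\})$. The negative slices of $A\{1\}$ are twists of the $S_n$ with $n\ge2$, so it suffices to show that these vanish.

By (IV) there is a cofiber sequence
$$\Sigma H\{-1\}\xrightarrow{\ \tau\ }H\to B.$$
Since $H$ is effective, $B\{n\}$ is $1$-effective for $n\geq2$. By Proposition 2, $s_0(\eta)\colon S_{n+1}\to S_n$ is then an equivalence for $n\ge2$. We have $s_0(\eta)s_0(\rho)=0$ by (3.1), so $s_0(\rho)\colon S_n\to S_{n+1}$ is zero. Let $Q_n$ be the cofiber of $\rho\colon A\{n\}\to A\{n+1\}$. We conclude that
$$S_2\simeq S_{n+1}\ \text{ is a direct summand of }\ s_0Q_n\qquad\text{for every }n\geq2.$$

Suppose that $k$ is infinite. Fix $p\geq 0$ and a finitely generated field $K/k$ of transcendence degree $d$. Choose $n>d+p+2$. For $L=K(x_1,\dots,x_j)$ with $j\le p$, we have $\operatorname{cd}_2L(\sqrt{-1})\le d+p+2$ [Se, II.4]. Under (3.2), the map $\rho\colon A_n(L)\to A_{n+1}(L)$ is multiplication by $\langle-1\rangle-1=-2$. It is bijective by Lemma 3, so $\pi_*(Q_n)_0(L)=0$.

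Now (2.3) gives $\pi_p(s_0Q_n)_0(K)=0$, and hence $\pi_p(S_2)_0(K)=0$. Since $S_2$ is connective by Lemma 1(1), it vanishes by (I) and (2.1).

Suppose that $k$ is finite. By (VI) and the case just treated, $S_2$ vanishes over the union of the odd-degree extensions of $k$. So any class in $[\Sigma^pU_+,S_2]$ dies over some finite extension $l/k$ of odd degree. Applying the transfer shows that the class is killed by the trace form of $l/k$ [Ho2, Theorem 1.9]. The ring $GW(k)$ acts on $A$, hence on $S_2$, through $W(k)$. Forms of odd rank are units in $W(k)$, because $I^2(k)=0$. So the class is zero, and $S_2=0$. ∎

## 5. The slice spectral sequence

Let $k$ be the prime field of $F$. By (VI), we may form the slice tower over $k$ and evaluate at $F$.

Put $R=f_0(\mathbf{KT}_{\ge0})$. It is effective and connective, and $[X,R]=[X,\mathbf{KT}]$ for every effective connective $X$. The ring structure of $\mathbf{KT}$ therefore lifts uniquely to $R$. By (2.1) and (VII),
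$$\pi_*(R)_0=W[\beta],\qquad f_0\mathbf{KT}\simeq R[\beta^{-1}].$$

Since $h=0$ in $W(k)$, the unit of $R$ extends to a map $\iota\colon M\to R$. By Lemma 1(2), $\iota$ identifies $A$ with $\pi_0R$. We write $t$ also for $\iota(t)\in\pi_1(R)_1(k)$.

**Proposition 5.** We have $\eta t=0$ in $\pi_*(R)_*(k)$. The $\Lambda(F)$-module $\pi_*(f_0\mathbf{KT})_*(F)$ is generated by the classes $t^i\beta^j$ with $i\ge0$ and $j\in\mathbb Z$.

*Proof.* The class $\eta t$ lies in $\pi_1(R)_0(k)=0$.

Let $P$ be the cofiber of $\beta\colon\Sigma^4R\to R$. Both $P$ and $H$ are effective and connective, and their weight-zero homotopy is concentrated in degree $0$. So (2.1) gives $P=f_0\pi_0P=f_0A$ and $H=f_0B$. Apply $f_0$ to the sequence of Proposition 2. By Proposition 4, the result is a cofiber sequence
$$A\{1\}\to P\to H.$$
Since $A\{1\}$ lies in the heart, $\pi_pP\to\pi_pH$ is injective for $p\geq1$.

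Let $\psi$ be the composite $R\to P\to H$. It preserves the unit. For effective connective $X$ we have
$$[X,H]=[X,B]=\operatorname{Hom}(\pi_0X,B).$$
For $X=M$ and for $X=R\wedge R$, the unit $\mathbf 1\to X$ is onto on $\pi_0$. So in both cases there is at most one unit-preserving map $X\to H$. Hence $\psi\iota$ is the canonical map $M\to H$, and $\psi$ is multiplicative. Thus $\psi(t^p)=\tau^p$.

By (IV), $\tau^p$ generates the $\Lambda(F)$-module $\pi_p(H)_*(F)$. By the injectivity above, the image of $t^p$ generates $\pi_p(P)_*(F)$ for $p\geq1$. This also holds for $p=0$, since $\pi_0P=A$. Induction on $p$ in the exact sequence
$$\pi_{p-4}R\xrightarrow{\ \beta\ }\pi_pR\to\pi_pP$$
shows that the $t^i\beta^j$ with $i,j\ge0$ generate $\pi_*(R)_*(F)$. Now invert $\beta$. ∎

**Proof of (b) and (c).** Since $\eta$ is invertible on $\mathbf{KT}$, the composite
$$(f_0\mathbf{KT})\{q\}\xrightarrow{\ \eta^q\ }f_0\mathbf{KT}\to\mathbf{KT}$$
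is the $q$-effective cover for each $q\geq0$. So $D_{p,q}=\pi_p(f_0\mathbf{KT})_q(F)$ for $q\ge0$, and the transition maps are multiplication by $\eta$. For $q\le0$ we have $D_{p,q}=\pi_{p,0}\mathbf{KT}$.

Let $q\geq1$. By Proposition 5, every $x\in D_{p,q}$ can be written as
$$x=a\beta^{p/4}+y,\qquad a\in A_q(F),\quad \eta y=0,$$
where the first term is absent unless $4\mid p$. The image of $x$ in $\pi_{p,0}\mathbf{KT}$ is $(\eta^qa)\beta^{p/4}$. If this image is zero, then $a=0$ by (3.2), and so already $\eta x=0$.

Put $D'_{p,q}=\operatorname{im}(D_{p,q}\to D_{p,q-1})$. We have shown that the map to $\pi_{p,0}\mathbf{KT}$ induces isomorphisms
$$D'_{p,q}\cong\begin{cases}I^q(F)\beta^{p/4}&\text{if }4\mid p,\\0&\text{otherwise.}\end{cases}\tag{5.1}$$
This holds trivially for $q\le 0$ as well.

Formula (5.1) identifies the slice filtration. For $i\geq1$ it also identifies the subgroup $\operatorname{im}(D_{p,q+i}\to D_{p,q})$ of $D'_{p,q+1}$ with $I^{q+i}(F)$ or with $0$. These subgroups have zero intersection by (V). The other weights follow from the periodicity $\pi_p(f_q\mathbf{KT})_n\cong\pi_p(f_{q+n}\mathbf{KT})_0$. This proves (b).

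The groups $D'$ and $E^2$ form the derived exact couple. Its maps $D'_{p,q+1}\to D'_{p,q}$ are injective by (5.1). Hence $d_r=0$ for all $r\ge2$, and
$$E^2_{p,q}=E^\infty_{p,q}=D'_{p,q}/D'_{p,q+1}.$$

Finally, $\iota$ induces a map $H=s_0M\to s_0\mathbf{KT}$, and thus a map
$$\sigma\colon H^q(F,\mathbb Z/2)=B_q(F)\to\pi_0(s_0\mathbf{KT})_q(F)=E^1_{0,q}.$$
By naturality of $f_0\to s_0$, the two composites
$$A_q(F)\to D_{0,q}\to E^1_{0,q}\qquad\text{and}\qquad A_q(F)\twoheadrightarrow B_q(F)\xrightarrow{\sigma}E^1_{0,q}$$
agree. So $\sigma$ takes values in permanent cycles, and $\sigma e_q$ induces the isomorphism $I^q/I^{q+1}\cong E^\infty_{0,q}$ just obtained. Since $e_q$ is bijective, this proves (c). ∎

The computation of the slices in [RØ] now follows as well.

**Corollary.** $s_q\mathbf{KT}\simeq\bigvee_{i\in\mathbb Z}\Sigma^{2i}H\{q\}$.

*Proof.* By periodicity and (VI), we may take $q=0$ and work over the prime field $k$. Let $F\supseteq k$ be any field.

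In the proof of Proposition 5, the map $\pi_*R\to\pi_*P$ is onto, so $\beta$ is injective on $\pi_*R$. Since $\psi(t)\neq0$, it follows that $t\beta^j\neq0$. Since $\eta t=0$, Proposition 5 shows that $D_{p,1}$ is $I(F),\ \mathbb Z/2,\ 0,\ 0$ for $p\equiv0,1,2,3 \pmod 4$ respectively. Hence $\pi_p(s_0\mathbf{KT})_0(F)$ is zero for odd $p$. For even $p$ it is $\mathbb Z/2$, with generator defined over $k$.

By (3.1), these generators extend to maps $\Sigma^{2i}M\to s_0\mathbf{KT}$. By (2.2), the extensions factor through $\Sigma^{2i}H$. Their sum is an equivalence by (I) and (2.1). ∎

## References

- **[ALP]** A. Ananyevskiy, M. Levine, I. Panin, *Witt sheaves and the η-inverted sphere spectrum*, J. Topol. 10 (2017).
- **[AP]** J. K. Arason, A. Pfister, *Beweis des Krullschen Durchschnittsatzes für den Wittring*, Invent. Math. 12 (1971).
- **[Ay]** J. Ayoub, *$\mathbb A^1$-algebraic topology (after F. Morel)*, PCMI lecture notes.
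- **[Ba]** T. Bachmann, *The generalized slices of Hermitian K-theory*, J. Topol. 10 (2017).
- **[BEØ]** T. Bachmann, E. Elmanto, P. A. Østvær, *On étale motivic spectra and Voevodsky's convergence conjecture*, arXiv:2003.04006.
- **[BF]** T. Bachmann, J. Fasel, *On the effectivity of spectra representing motivic cohomology theories*, arXiv:1710.00594.
- **[BH]** T. Bachmann, M. Hoyois, *Norms in motivic homotopy theory*, Astérisque 425 (2021).
- **[Be]** G. Bertizzolo, *On the Morel structure conjecture*, arXiv:2607.08905.
- **[CHK]** J.-L. Colliot-Thélène, R. Hoobler, B. Kahn, *The Bloch–Ogus–Gabber theorem*, Fields Inst. Commun. 16 (1997).
- **[Hor]** J. Hornbostel, *$\mathbb A^1$-representability of hermitian K-theory and Witt groups*, Topology 44 (2005).
- **[Ho1]** M. Hoyois, *From algebraic cobordism to motivic cohomology*, J. Reine Angew. Math. 702 (2015).
- **[Ho2]** M. Hoyois, *A quadratic refinement of the Grothendieck–Lefschetz–Verdier trace formula*, Algebr. Geom. Topol. 14 (2014).
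- **[Lam]** T. Y. Lam, *Introduction to quadratic forms over fields*, AMS, 2005.
- **[Le1]** M. Levine, *The homotopy coniveau tower*, J. Topol. 1 (2008).
- **[Le2]** M. Levine, *The slice filtration and Grothendieck–Witt groups*, Pure Appl. Math. Q. 7 (2011).
- **[Mi]** J. Milnor, *Algebraic K-theory and quadratic forms*, Invent. Math. 9 (1970).
- **[Mo1]** F. Morel, *Suite spectrale d'Adams et invariants cohomologiques des formes quadratiques*, C. R. Acad. Sci. Paris 328 (1999).
- **[Mo2]** F. Morel, *Milnor's conjecture on quadratic forms and mod 2 motivic complexes*, Rend. Sem. Mat. Univ. Padova 114 (2005), 63–101.
- **[Mo3]** F. Morel, *An introduction to $\mathbb A^1$-homotopy theory*, ICTP Lect. Notes 15 (2004).
- **[Mo4]** F. Morel, *The stable $\mathbb A^1$-connectivity theorems*, K-Theory 35 (2005).
- **[Mo5]** F. Morel, *$\mathbb A^1$-algebraic topology over a field*, Lecture Notes in Math. 2052, Springer, 2012.
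- **[OVV]** D. Orlov, A. Vishik, V. Voevodsky, *An exact sequence for $K^M_*/2$ with applications to quadratic forms*, Ann. of Math. 165 (2007).
- **[PW]** I. Panin, C. Walter, *On the motivic commutative ring spectrum BO*, St. Petersburg Math. J. 30 (2019).
- **[RØ]** O. Röndigs, P. A. Østvær, *Slices of hermitian K-theory and Milnor's conjecture on quadratic forms*, Geom. Topol. 20 (2016); arXiv:1311.5833.
- **[Se]** J.-P. Serre, *Galois cohomology*, Springer, 1997.
- **[V1]** V. Voevodsky, *Open problems in the motivic stable homotopy theory, I*, in Motives, polylogarithms and Hodge theory, International Press, 2002.
- **[V2]** V. Voevodsky, *Motivic cohomology with $\mathbb Z/2$-coefficients*, Publ. Math. IHÉS 98 (2003).
- **[V3]** V. Voevodsky, *On the zero slice of the sphere spectrum*, Proc. Steklov Inst. Math. 246 (2004).
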